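# Resonant wind stress in the nonlinear Navier–Stokes–Coriolis system at critical amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fast-rotation limit of the nonlinear Navier–Stokes–Coriolis system driven by an order-one wind stress that resonates with the rotation. The wind creates a surface layer of thickness $\varepsilon^{1/2}$ and velocity $\varepsilon^{-1/2}$, so the energy diverges as $\varepsilon\to0$. We describe every Leray solution up to an error $O(\varepsilon^{1/4})$ in $L^2$, on a time interval independent of $\varepsilon$. The layer is advected and refracted by the geostrophic flow according to an equation of Young–Ben Jelloul type, and it does not act back on the interior. We also show that this amplitude is critical: layers of size $c\,\varepsilon^{-1/2}$ are stable for small $c$ and can be unstable for large $c$.

## 1. Introduction

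Let $\Omega=\mathbb T^2\times(0,1)$, where $x\in\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ and $z$ is the depth. We study

$$
\begin{gathered}
\partial_tu+u\cdot\nabla u+\varepsilon^{-1}e_3\times u+\nabla p=\Delta_hu+\varepsilon\partial_z^2u,\qquad \operatorname{div}u=0,\\
u_3=0,\quad -\varepsilon\partial_zu_h=\sigma(t,t/\varepsilon,x)\ \text{ on } z=0,\qquad u=0\ \text{ on } z=1 .
\end{gathered}\tag{1}
$$

We identify horizontal vectors with complex numbers, so that $e_3\times$ is multiplication by $i$. The dot remains the real scalar product. The wind is

$$\sigma(t,\tau,x)=\sum_{\mu\in M}\sigma_\mu(t,x)e^{i\mu\tau},$$

where $M\subset\mathbb R$ is finite and each $\sigma_\mu$ is smooth, with finitely many Fourier modes in $x$. The **resonant part** is $\sigma_{-1}e^{-i\tau}$. We write $\sigma^{\rm nr}$ for the rest.

### Previous results

For the nonlinear problem, Desjardins and Grenier [DG] and Masmoudi [M] treated non-resonant winds; see also [CDGG]. Dalibard [D] proved convergence at the amplitude of (1) for random stationary winds, again assuming that their spectrum avoids the inertial frequency. In these results the boundary layers have bounded velocity and vanishing energy.

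Dalibard and Saint-Raymond [DSR] allowed resonant frequencies, but for the **linear** equation. With vertical viscosity $\varepsilon$, their convergence theorem needs a surface shear $O(\varepsilon^{-\gamma})$ with $\gamma<1/3$, which makes the resonant layer invisible in $L^2$. In (1) the shear is $\varepsilon^{-1}$. They ask in [DSR, §6.2] what role the resonant layer plays in the nonlinear problem.

In oceanography, near-inertial waves in a geostrophic flow are described by the formal model of Young and Ben Jelloul [YBJ]; see also [XV]. I know of no previous rigorous derivation of such a model from the Navier–Stokes equations.

### The limit system

Let $H$ be the space of divergence-free $L^2$ fields with $u_3=0$ on $z=0,1$, with norm $\|\cdot\|$. Let $P$ be the orthogonal projection onto $H$, and $L=P(e_3\times\cdot)$.

We extend fields in $H$ to $z\in\mathbb R/2\mathbb Z$, with $u_h$ even and $u_3$ odd. Let $H^\infty$ consist of those whose extension is smooth. The geostrophic part $\Pi u$ is the depth average of $u_h$ minus its mean over $\Omega$.

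Let $\mathfrak M$ be the mean in $\tau$. Put $r_\mu=\sqrt{i(\mu+1)}$ with $\operatorname{Re}r_\mu\ge0$, and $\mathcal R\sum b_\mu e^{i\mu\tau}=\sum r_\mu b_\mu e^{i\mu\tau}$. The interior flow is $u^0=e^{-\tau L}w(t)$, where $w(0)=u_0$ and, for all $\psi\in H^\infty$ with $\psi^\tau=e^{-\tau L}\psi$,

$$
\langle(\partial_t-\Delta_h)w,\psi\rangle+\mathfrak M\Big[\langle u^0\cdot\nabla u^0,\psi^\tau\rangle+\int_{z=1}\mathcal Ru^0_h\cdot\psi^\tau_h-\int_{z=0}\sigma^{\rm nr}\cdot\psi^\tau_h\Big]=0. \tag{2}
$$

This is the envelope equation of the non-resonant theory. With $\bar w=\Pi w$, the layer amplitude $A(t,x,Z)\in\mathbb C$, $Z>0$, solves

$$
\begin{gathered}
\partial_tA+\bar w\cdot\nabla_hA+\tfrac i2(\operatorname{curl}\bar w)A-\tfrac i2\Delta_h\partial_Z^{-2}A=\Delta_hA+\partial_Z^2A,\\
-\partial_ZA|_{Z=0}=\sigma_{-1},\qquad \nabla_h\int_0^\infty A\,dZ=0,\qquad A|_{t=0}=0,
\end{gathered}\tag{3}
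$$

where $\partial_Z^{-2}A=\int_Z^\infty(Z'-Z)A\,dZ'$.

### New results

Throughout, $\delta=\sqrt\varepsilon$ and $\langle a\rangle=(1+|a|^2)^{1/2}$.

**Theorem 1.** *Let $u_0\in H^\infty$. Assume that $\sigma_{-1}$ is smooth on $\mathbb R\times\mathbb T^2$ and vanishes for $t\le t_0$, for some $t_0\ge0$. Then (2) and (3) have unique global smooth solutions, with $A$ rapidly decreasing in $Z$. Let $u^\varepsilon$ be any Leray solutions of (1) with*

$$\|u^\varepsilon(0)-u_0\|=O(\varepsilon^{1/4}),\qquad \|\Pi(u^\varepsilon(0)-u_0)\|=O(\varepsilon^{1/2}).$$

*(a) There are $T_*>t_0$ and $C$ such that, for small $\varepsilon$,*

$$\sup_{0\le t\le T_*}\big\|u^\varepsilon-e^{-tL/\varepsilon}w-\varepsilon^{-1/2}e^{-it/\varepsilon}A(t,x,z/\sqrt\varepsilon)\big\|\le C\varepsilon^{1/4}.$$

*(b) For every $T$ there is $\theta_0>0$ such that, if $\sigma_{-1}$ and $A$ are replaced by $\theta\sigma_{-1}$ and $\theta A$, the estimate holds on $[0,T]$ uniformly in $0\le\theta\le\theta_0$.*

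This answers the question of [DSR] for (1). The layer has norm of order $\varepsilon^{-1/4}$, yet it does not appear in (2). Conversely, the nonlinearity changes the layer at leading order. Even under a uniform wind, the term $(\operatorname{curl}\bar w)A$ prevents a nonzero $A$ from staying independent of $x$ when $\bar w\neq0$.

The shear of the layer is as large as the Coriolis frequency, so the usual energy estimate gives only a bound $e^{Ct/\varepsilon}$. The main step is therefore a stability theorem.

For a Schwartz function $A$ on $\mathbb R\times\mathbb T^2\times[0,\infty)$, set

$$V_0=Ae^{-i\tau},\qquad W_0=\int_Z^\infty\operatorname{div}_hV_0,\qquad U^A=(\delta^{-1}V_0,W_0)\big|_{\tau=t/\varepsilon,\ Z=z/\delta}.$$

With $\hat A$ the Fourier transform in $(t,x)$, put

$$\alpha(\omega,k)=\sup_Z\,\langle Z\rangle^4\sum_{j\le2}|\partial_Z^j\hat A(\omega,k,Z)|,\qquad [A]=\sum_k\int\langle\omega\rangle\langle k\rangle^3\alpha(\omega,k)\,d\omega .$$

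Let $\mathcal V=\{\varphi\in H\cap H^1:\varphi|_{z=1}=0\}$, and

$$\mathfrak a(u,\varphi)=\langle\nabla_hu,\nabla_h\varphi\rangle+\varepsilon\langle\partial_zu,\partial_z\varphi\rangle,\qquad \|\varphi\|_{\mathcal V}^2=\|\varphi\|^2+\mathfrak a(\varphi,\varphi).$$

The residual of a smooth field $U(t)\in\mathcal V$ is

$$\langle R,\varphi\rangle=\langle\partial_tU+U\cdot\nabla U+\varepsilon^{-1}e_3\times U,\varphi\rangle+\mathfrak a(U,\varphi)-\int_{z=0}\sigma\cdot\varphi_h .$$

Finally, let $d=z(1-z)$ and $\rho=\delta+\langle d/\delta\rangle^{-2}$.

**Theorem 2.** *Given $K$, $T$ and $w\in C_c^\infty(\mathbb R;H^\infty)$, there are $c,C>0$ such that the following holds for small $\varepsilon$. Let $[A]\le c$ and $T'\le T$. Let $U=U^A+e^{-tL/\varepsilon}w+U^\flat$ be smooth with values in $\mathcal V$, and suppose that on $[0,T']$*

$$|U^\flat|+|\nabla_hU^\flat|+d|\partial_zU^\flat|\le K\rho,\qquad |\langle R,\varphi\rangle|\le K\delta\|\varphi\|_{L^\infty_zL^2_x}\quad(\varphi\in\mathcal V). \tag{4}$$

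*If $u$ is a Leray solution and $v=u-U$ satisfies $\|v(0)\|\le K\delta^{1/2}$ and $\|\Pi v(0)\|\le K\delta$, then*

$$\|v\|_{L^\infty(0,T';L^2)}+\|v\|_{L^2(0,T';\mathcal V)}\le C\delta^{1/2}.$$

The next result shows that the condition $[A]\le c$ cannot be removed, even for wind-driven layers.

**Theorem 3.** *Let $t_1>0$, and let $t_\varepsilon\in2\pi\varepsilon\mathbb Z$ tend to $t_1$. There is a uniform resonant wind $\sigma=\sigma_{-1}(t)e^{-i\tau}$, with $\sigma_{-1}\in C_c^\infty(0,t_1)$, for which the $x$-independent solution $U$ starting from rest is unstable in the following sense.*

*For every $N$ there is $\tau_N$ such that, for small $\varepsilon$, there is $v_0\in H$ with $\Pi v_0=0$ and $\|v_0\|\le\delta^{1/2}$ for which every Leray solution starting from $u(t_\varepsilon)=U(t_\varepsilon)+v_0$ satisfies*

$$\|(u-U)(t_\varepsilon+\varepsilon\tau_N)\|\ge N\delta^{1/2}.$$

**Scope.** We treat smooth data, a resonant wind that is switched on smoothly, and vertical viscosity equal to the Rossby number. We do not describe the flow after a large layer has become unstable.

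## 2. Preliminaries

For $v\in\mathcal V$, the Hardy, Agmon and Ladyzhenskaya inequalities, together with $\partial_zv_3=-\operatorname{div}_hv_h$, give

$$
\|v_3/d\|\lesssim\|\nabla_hv\|,\qquad \|v\|_{L^\infty_zL^2_x}\lesssim\delta^{-1/2}\|v\|_{\mathcal V},\qquad \|v_3\|^2_{L^\infty_zL^2_x}+\|v\|^2_{L^2_zL^4_x}\lesssim\|v\|\|v\|_{\mathcal V}. \tag{5}
$$

A Leray solution is a weakly continuous weak solution in $L^\infty_{\rm loc}H\cap L^2_{\rm loc}\mathcal V$ that satisfies the energy inequality. For smooth $U(t)\in\mathcal V$, the difference $v=u-U$ then satisfies the standard inequality

$$
\tfrac12\|v(t)\|^2+\int_0^t\mathfrak a(v,v)\le\tfrac12\|v(0)\|^2-\int_0^t\big(\langle v\cdot\nabla U,v\rangle+\langle R,v\rangle\big). \tag{6}
$$

Every extended field in $H$ is an orthogonal sum of **modes**. These are divergence-free plane waves $e$ of unit amplitude, with wave vector $\xi=(k,n)\in\mathbb Z^2\times\pi\mathbb Z$ and $Le=i\lambda e$. There are three kinds:

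- If $n\ne0$, then $\operatorname{curl}e=\kappa e$ with $\kappa=\pm|\xi|$, and $\lambda=-n/\kappa$.
- If $n=0$ and $k\neq0$, the mode is horizontal (geostrophic) and $\lambda=0$.
- If $\xi=0$, the mode is a horizontal constant and $\lambda=\pm1$.

In particular, $|\lambda|=1$ exactly when $k=0$.

**Lemma 4.** *Let $\lambda_1,\lambda_2,\lambda_3$ belong to modes with $\langle\xi_j\rangle\le N$. If $\lambda_1+\lambda_2+\lambda_3=0$, then some $\lambda_j$ is zero. Otherwise $|\lambda_1+\lambda_2+\lambda_3|\ge cN^{-C}$.*

*Proof.* A nonzero $\lambda_j$ satisfies $\lambda_j^2=\pi^2l_j^2/(\pi^2l_j^2+|k_j|^2)$ for an integer $1\le l_j\le N$. If one $\lambda_j$ vanishes, the bound follows by computing the difference of the other two squares. If none vanishes, consider

$$\prod_{\pm,\pm}(\lambda_1\pm\lambda_2\pm\lambda_3)=\sum_j\lambda_j^4-2\sum_{i<j}\lambda_i^2\lambda_j^2 .$$

After clearing denominators, this is an integer polynomial in $\pi$ of degree 12 and height $O(N^C)$. Its leading coefficient is $-3\prod l_j^4\ne0$. By the classical transcendence measure for $\pi$ [Ma, W], a nonzero integer polynomial of bounded degree and height $\mathsf H$ has modulus at least $c\mathsf H^{-C}$ at $\pi$. ∎

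The next lemma quantifies the known fact that resonant waves do not force the geostrophic flow [BMN]. For geostrophic $\varphi$, set

$$Q(u,v)(\varphi)=\tfrac12\int_{\mathbb T^2\times(-1,1)}(u\otimes v+v\otimes u):\nabla\varphi .$$

For extended fields this equals the integral over $\Omega$.

**Lemma 5.** *Let $e,e'$ be modes that are not both geostrophic, and let $\xi$ be the wave vector of $e$. If $\varphi$ is a geostrophic mode with wave number $k$, then $|Q(e,e')(\varphi)|\lesssim\langle\xi\rangle^2|k|\,|\lambda+\lambda'|$.*

*Proof.* We may assume $\xi+\xi'+(k,0)=0$. If $n=0$, exactly one of the two modes is constant, so $|\lambda+\lambda'|=1$ and the bound is clear. If $n\neq0$, then $e\cdot\nabla e'+e'\cdot\nabla e$ equals $(\kappa-\kappa')\,e\times e'$ up to a gradient. Moreover $|\kappa-\kappa'|=|\lambda+\lambda'||\xi||\xi'|/|n|$. ∎

## 3. Proof of Theorem 2

Assume $[A]\le1$. Constants may depend on $K,T,w$. The hypotheses give $|U|+|\nabla_hU|\lesssim\min(\delta^{-1},z^{-1})$ and $|U_3|\lesssim1-z$. Hence, by (5),

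$$\|(U_3y+y_3U)/(1-z)\|\lesssim\|y\|_{\mathcal V}\qquad(y\in\mathcal V). \tag{7}$$

Define the continuous function

$$I(t)=\sup_{t'\le t}\Big|\int_0^{t'}\langle v\cdot\nabla U^A,v\rangle\Big| .$$

By (4) and (5), the other terms under the last integral in (6) are $O\big((\|v\|+\delta^{1/2})\|v\|_{\mathcal V}\big)$. Gronwall's lemma gives

$$\sup_{[0,t]}\|v\|^2+\int_0^t\|v\|_{\mathcal V}^2\lesssim\delta+I(t).$$

Suppose $I(t_1)\le\delta$, and put $y=\delta^{-1/2}\mathbf 1_{[0,t_1]}v$. Then $y$ is bounded in $L^\infty L^2\cap L^2\mathcal V$. We shall prove

$$\Big|\int_{\mathbb R}\langle y\cdot\nabla U^A,y\rangle\,dt\Big|\lesssim[A]. \tag{8}$$

For small $[A]$, this shows that $I(t_1)\le\delta$ implies $I(t_1)\le\delta/2$. The theorem then follows by continuity.

On $(0,t_1)$ we have, for $\varphi\in\mathcal V$,

$$
\begin{gathered}
\tfrac d{dt}\langle y,\varphi\rangle+\varepsilon^{-1}\langle e_3\times y,\varphi\rangle+\mathfrak a(y,\varphi)=\mathcal N(\varphi),\\
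\mathcal N(\varphi)=\int_\Omega(U\otimes y+y\otimes U+\delta^{1/2}y\otimes y):\nabla\varphi-\delta^{-1/2}\langle R,\varphi\rangle .
\end{gathered}\tag{9}
$$

Let $\hat y(\omega,k,n)\in\mathbb C^3$ be the componentwise space-time Fourier transform. Set $s=\varepsilon\omega$ and $\hat g=(is+L)\hat y$.

### Step 1. The perturbation is close to a free wave

Define

$$D(\omega,k)^2=\sum_n(\langle k\rangle^2+\delta^2n^2)|\hat y|^2+\mathbf 1_{|k|\le1/\delta}\sum_n\frac{|\hat g|^2}{\delta^2\langle s\rangle^2\langle\delta n\rangle^2}.$$

The second sum measures distance to the dispersion relation, as in Bourgain's spaces.

**Lemma 6.** $\|D\|_{L^2_{\omega,k}}\lesssim1$.

*Proof.* Only the second sum needs an argument, and we use duality. Let $\varphi\in H$ have horizontal frequencies at most $1/\delta$, with $\|\varphi\|+\delta\|\partial_z\varphi\|\le1$. Fix $\chi\in C_c^\infty([0,1))$ with $\chi(0)=0$ and $\chi'(0)=1$. Put

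$$\varphi^c=\Big(\chi'\big(\tfrac{1-z}\varepsilon\big)\beta,\ \varepsilon\chi\big(\tfrac{1-z}\varepsilon\big)\operatorname{div}_h\beta\Big),\qquad\beta=\varphi_h|_{z=1}. \tag{10}$$

Then $\tilde\varphi=\varphi-\varphi^c\in\mathcal V$. The inequalities of Agmon and Bernstein give

$$\|\varphi^c\|\lesssim\delta^{1/2},\qquad\|\tilde\varphi\|_{L^\infty_zL^2_x}\lesssim\delta^{-1/2},\qquad\|\tilde\varphi\|_{\mathcal V}+\|(1-z)\partial_z\tilde\varphi\|\lesssim\delta^{-1},$$

$$\|\tilde\varphi\|_\infty+\|d\,\partial_z\varphi^c\|_\infty+\|\partial_z\varphi\|_{L^2_zL^4_x}\lesssim\delta^{-3/2}.$$

In $\mathcal N(\tilde\varphi)$, integrate the horizontal derivatives by parts. By (7), the terms containing $U$ are $O(\delta^{-1}\|y\|_{\mathcal V})$. The quadratic term is bounded by a constant times

$$\delta^{1/2}\Big(\|y\|\|\nabla_hy\|\|\tilde\varphi\|_\infty+\|y_3/d\|\|y\|\|d\,\partial_z\varphi^c\|_\infty+\|y_3\|_{L^\infty_zL^2_x}\|y\|_{L^2_zL^4_x}\|\partial_z\varphi\|_{L^2_zL^4_x}\Big).$$

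By (5), the functional $\mathcal F(\varphi)=\varepsilon\mathbf 1_{[0,t_1]}\big(\mathcal N(\tilde\varphi)-\mathfrak a(y,\tilde\varphi)\big)$ therefore has norm $O\big(\delta(1+\|y\|_{\mathcal V})\big)$. The Fourier transform of (9) reads

$$\langle\hat g,\varphi\rangle=\hat{\mathcal F}(\varphi)+\varepsilon\langle y(0)-e^{-i\omega t_1}y(t_1),\tilde\varphi\rangle+\langle(is+e_3\times)\hat y,\varphi^c\rangle .$$

Take the supremum over $\varphi$, divide by $\langle s\rangle$, and take the $L^2_\omega$ norm.

- The first term is $O(\delta)$ by the Hilbert-valued Plancherel theorem.
- The second is $O(\delta)$ because $\int\langle\varepsilon\omega\rangle^{-2}d\omega=\pi/\varepsilon$.
- The third is $O(\delta^{3/2})$ because $\|y\|_{L^2(1-z<\varepsilon)}\le\varepsilon\|\partial_zy\|\le\delta\|y\|_{\mathcal V}$. ∎

### Step 2. Estimates inside the layer

For functions of $Z=z/\delta\in(0,1/\delta)$, define

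$$|f|_k=\big\|\langle Z\rangle^{-1}(\langle k\rangle|f|+|\partial_Zf|)\big\|_{L^2_Z},\qquad |f|_*=\sup\Big\{\Big|\int f\psi\,dZ\Big|:\big\|\langle Z\rangle(|\psi|+|\psi'|)\big\|_{L^2_Z}\le1\Big\}.$$

For an even series $f=\sum f_ne^{inz}$ we have

$$|f|_*\lesssim\delta^{-1/2}\|\langle\delta n\rangle^{-1}f_n\|_{\ell^2},\qquad |f|_*\lesssim\sum|f_n|,\qquad |f|_k\lesssim\sum(\langle k\rangle+\delta|n|)|f_n|. \tag{11}$$

Now let $f=\hat y_h(\omega,k,\cdot)$, regarded as a function of $Z$. We always have

$$|f|_k+\langle k\rangle|f|_*\lesssim\delta^{-1/2}D. \tag{12}$$

Call $(\omega,k)$ **low** if $|k|\le1/\delta$ and $|s|<3/4$. Call it **inertial** if $|k|\le1/\delta$ and $3/4\le|s|\le5/4$. Otherwise call it **high**. Put

$$m=\delta+\operatorname{dist}(s,\mathbb Z)/\langle k\rangle .$$

At low and inertial frequencies, $\delta\le m\lesssim\langle k\rangle^{-1}$.

**Lemma 7.**

1. *At high frequencies, $|f|_*\lesssim\delta^{1/2}D$.*
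2. *At inertial frequencies, $|(is+e_3\times)f|_*\lesssim m^{1/2}D$ and $|f|_*\lesssim\langle k\rangle^{-1}m^{-1/2}D$.*
3. *At low frequencies, $f=f^\circ+f^1+\widehat{\Pi y}$, where $|f^1|_*\lesssim\delta^{1/2}D$ and $|f^\circ|_*+\langle k\rangle^{-1}|f^\circ|_k\lesssim m^{1/2}D$.*

The gain $m^{1/2}$ in part 3 will cancel the loss $m^{-1/2}$ in part 2.

*Proof.* Write $Ly=e_3\times y+\nabla p$. Then

$$\hat g=(is+e_3\times)\hat y+i\xi\hat p,\qquad|\xi|^2|\hat p|\le|k||\hat y|. \tag{13}$$

In particular $\big\||\xi|^2\hat p\big\|_{\ell^2_n}\le D$.

*Part 1.* If $|k|>1/\delta$, use (12). Otherwise $|s|>5/4$, so $|\hat y|\lesssim|\hat g|/\langle s\rangle$, and (11) applies.

*Part 2.* Let $\gamma=||s|-1|$. Project the horizontal part of (13) on the eigenvector $(1,\pm i)/\sqrt2$ of $is+e_3\times$ whose eigenvalue has modulus $\gamma$. Since $k$ is real, this gives $|k||\hat p|\lesssim|\hat g|+\gamma|\hat y|$. Hence

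$$\|\langle\delta n\rangle^{-1}k\hat p\|_{\ell^2}\lesssim mD,\qquad\|nk\hat p\|_{\ell^2}\le D .$$

Split the sum at $|n|=1/m\le1/\delta$ and apply Cauchy–Schwarz. This yields $\sum_n|k\hat p|\lesssim m^{1/2}D$.

Together with (11) and (13), this proves the first bound. It follows that $\gamma|f|_*\lesssim m^{1/2}D$. By (12) we also have $\delta\langle k\rangle|f|_*\lesssim m^{1/2}D$. Adding the two proves the second bound.

*Part 3.* Here $is+e_3\times$ has a bounded inverse on horizontal vectors. Set

$$f^\circ=-\sum_{0<|n|\le1/\delta}(is+e_3\times)^{-1}ik\hat p\,e^{inz}.$$

If $k\ne0$, the coefficient $n=0$ of $f$ is $\widehat{\Pi y}$. The coefficients of the remainder $f^1$ are $O(|\hat g|+\delta|nk\hat p|)$, so (11) gives the bound on $f^1$.

The vertical part of (13) gives $|n\hat p|\le|\hat g|+|s||\hat y|$. Thus $\|n\hat p\|_{\ell^2(|n|\le1/\delta)}\lesssim mD$. For $k\neq0$, splitting at $|n|=N$ gives

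$$\sum_{0<|n|\le1/\delta}|k\hat p|\lesssim\big(N^{1/2}|k|^{-1}+N^{-1/2}|k|m\big)D .$$

Take $N=|k|^2m$ and use (11). ∎

### Step 3. The geostrophic part is smaller

**Lemma 8.** $\|\Pi y\|_{L^2_{t,x}}\lesssim\delta^{1/2}$.

*Proof.* We use test functions that carry an adjoint Ekman layer. Let $r=e^{-i\pi/4}$ and

$$q(z)=c_\varepsilon\big(1-e^{-r(1-z)/\varepsilon}\big),$$

with $c_\varepsilon=1+O(\varepsilon)$ chosen so that $\int_0^1q=1$. Then

$$-i\varepsilon^{-1}q-\varepsilon q''=-ic_\varepsilon/\varepsilon,\qquad |q-1|+(1-z)|q'|\lesssim\varepsilon+e^{-(1-z)/2\varepsilon}. \tag{14}$$

For geostrophic $\varphi\in H^2(\mathbb T^2)$, put $\mathcal E\varphi=\big(q\varphi,-\int_0^z\operatorname{div}_h(q\varphi)\big)\in\mathcal V$. Its third component is $O(\varepsilon)\operatorname{curl}\varphi$. Define a geostrophic field $b$ by $\langle b,\varphi\rangle=\langle y,\mathcal E\varphi\rangle$. Then

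$$\|b-\Pi y\|_{H^{-1}}\lesssim\delta\|y\|,\qquad\|b-\Pi y\|\lesssim\delta\|y\|_{\mathcal V},\qquad\|b(0)\|_{H^{-1}}\lesssim\delta^{1/2}.$$

Testing (9) with $\mathcal E\varphi$ gives $(\partial_t-\Delta_h)b=F_1+F_2$ on $(0,t_1)$, where, with $u^0=e^{-tL/\varepsilon}w$,

$$F_2=Q(U^A,y)+Q(u^0,y)-Q(\Pi w,\Pi y).$$

We claim that

$$\|F_1\|_{H^{-2}}\lesssim\|b\|_{H^{-1}}+\delta^{1/2}(1+\|y\|_{\mathcal V}). \tag{15}$$

For $\|\varphi\|_{H^2}\le1$, the terms of $F_1$ are bounded as follows.

- The Coriolis and vertical viscous terms sum to $\langle y_h,-ic_\varepsilon\varphi/\varepsilon\rangle+O(\varepsilon\|y\|_{\mathcal V})$, by (14) and because $q'(0)$ is exponentially small. Since $i\varphi$ is a gradient, the first expression is $O(\|\Pi y\|_{H^{-1}})$.
- We have $Q(\Pi w,\Pi y)(\varphi)=O(\|\Pi y\|_{H^{-1}})$ and $Q(U^\flat,y)(\varphi)=O(\|\rho\|_{L^2})=O(\delta^{1/2})$.
- The integral of $(U\otimes y+y\otimes U):\nabla(\mathcal E\varphi-\varphi)$ is $O(\delta\|y\|_{\mathcal V})$, by (7) and (14).
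- The quadratic term is $O\big(\delta^{1/2}(\|y\|^2_{L^2_zL^4_x}+\|y_3/d\|\|y\|)\big)$, and the residual term is $O(\delta^{1/2})$.

This proves (15). Next we show that

$$|\hat F_2(\omega,k)|\lesssim\delta^{1/2}(|k|+|\omega|)D'(\omega,k)\quad\text{for some }D'\text{ with }\|D'\|_{L^2_{\omega,k}}\lesssim1 . \tag{16}$$

Below, primes refer to frequencies of the coefficients and tildes to frequencies of $y$.

*The layer term.* Put $Y=y_1+iy_2$. Since $\operatorname{div}_h\varphi=0$,

$$Q(U^A,y)(\varphi)=\operatorname{Re}\int_{\mathbb T^2}\bar\Theta\,(\partial_1+i\partial_2)\varphi,\qquad\Theta=\int_0^{1/\delta}Ae^{-it/\varepsilon}Y\,dZ .$$

In the convolution defining $\hat\Theta(\omega,k)$ we have $\tilde k=k-k'$ and $\tilde s-1=\varepsilon(\omega-\omega')$. Moreover,

$$|\hat Y(\tilde\omega,\tilde k)|_*\lesssim\big(\delta^{1/2}+\delta^{-1/2}|\tilde s-1|/\langle\tilde k\rangle\big)\tilde D .$$

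If $|\tilde k|>1/\delta$ or $|\tilde s-1|>1/4$, this follows from (12). Otherwise $i\tilde s+e_3\times$ acts on $\hat Y$ as multiplication by $i(\tilde s+1)$, so Lemma 7(2) gives $|\hat Y|_*\lesssim\tilde m^{1/2}\tilde D\le\delta^{-1/2}\tilde m\tilde D$.

Multiply by $|k|\alpha(\omega',k')$ and integrate in $(\omega',k')$. Minkowski's inequality gives (16) for this term.

*The wave terms.* Write $u^0=\sum_ec_e(t)e^{-i\lambda t/\varepsilon}e$. For fixed $k$ and $e$, at most two modes $\tilde e$ of $y$ contribute. Their frequencies satisfy

$$\lambda+\tilde\lambda=(\tilde s+\tilde\lambda)+\varepsilon(\omega'-\omega).$$

Since $\hat g_{\tilde e}=i(\tilde s+\tilde\lambda)\hat y_{\tilde e}$, we obtain, with $\xi$ the wave vector of $e$,

$$|\lambda+\tilde\lambda||\hat y_{\tilde e}|\lesssim\big(\delta\langle\xi\rangle+\varepsilon|\omega-\omega'|/\langle\tilde k\rangle\big)\tilde D .$$

When $|\tilde k|>1/\delta$ or $\varepsilon|\omega-\omega'|\ge1$, this uses only $|\lambda+\tilde\lambda|\le2$. In the remaining case $|\tilde s|\le2$, and we use the bound on $\hat g$ contained in $\tilde D$. Lemma 5 and the rapid decay of $\hat c_e(\omega')$ in $(\omega',\xi)$ now give (16).

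*Conclusion.* Let $b_2$ solve $(\partial_t-\Delta_h)b_2=F_2$ with zero initial value. Since $k\neq0$, (16) gives $\|b_2\|_{L^2_{t,x}}\lesssim\delta^{1/2}$. The $H^{-1}$ energy estimate for $b-b_2$, with (15) and Gronwall's lemma, gives $\|b-b_2\|_{L^2(0,t_1;L^2)}\lesssim\delta^{1/2}$. ∎

### Step 4. Proof of (8)

The vertical component of $U^A$ contributes at most $C[A]\int(\|y\|^2+\delta\|y_3/z\|^2)\,dt\lesssim[A]$. The horizontal component contributes

$$\iiint\Big[y_h\cdot\nabla_hV_0-\Big(\int_0^Z\operatorname{div}_hy_h\Big)\partial_ZV_0\Big]\cdot y_h\;dZ\,dx\,dt .$$

Expand $A$ and $\bar A$ in Fourier modes $(\omega',k')$. Up to the sign of $(\omega',k')$, such a mode couples $f=\hat y_h(\omega,k)$ to $\tilde f=\hat y_h(\tilde\omega,\tilde k)$, where

$$k+\tilde k=k',\qquad s+\tilde s=\pm1+\varepsilon\omega' . \tag{17}$$

After factoring out $\alpha(\omega',k')$, the coupling is a sum of terms of size

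$$|k'|\Big|\int c\,f_j\tilde f_l\,dZ\Big|,\qquad |k|\Big|\int c'\Big(\int_0^Zf_j\Big)\tilde f_l\,dZ\Big|,$$

where $|c|+|c'|+|c''|\le\langle Z\rangle^{-4}$. For arbitrary functions $f,\tilde f$, both are at most

$$C\langle k'\rangle\min\big(|f|_*|\tilde f|_{\tilde k},\ |f|_k|\tilde f|_*\big). \tag{18}$$

To see this, use the test functions $c\tilde f_l$, $cf_j$, $\int_Z^{1/\delta}c'\tilde f_l$ and $c'\int_0^Zf_j$ in the definition of $|\cdot|_*$.

Replace $D$ by $D+\delta^{-1/2}|\widehat{\Pi y}|$. By Lemma 8 it is still bounded in $L^2$. Write $f=f^\circ+f^e$, where $f^\circ$ is given by Lemma 7 at low frequencies, $f^\circ=f$ at inertial frequencies, and $f^\circ=0$ at high frequencies. Then

$$|f^e|_*\lesssim\delta^{1/2}D,\qquad|f^e|_k+|f^\circ|_k\lesssim\delta^{-1/2}D .$$

So the minimum in (18) is $O(D\tilde D)$ for every pair containing $f^e$ or $\tilde f^e$. For the pair $(f^\circ,\tilde f^\circ)$ there are three cases.

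- **Both low.** The minimum is at most $C\langle k\rangle(m\tilde m)^{1/2}D\tilde D\lesssim\langle k'\rangle D\tilde D$.
- **Both inertial.** Then $s+\tilde s$ is within $1/2$ of an even integer, so (17) forces $|\varepsilon\omega'|\ge1/2$. By (12), the minimum is at most $C\delta^{-1}D\tilde D\lesssim\langle\omega'\rangle D\tilde D$.
- **One low and one inertial.** Say $f$ is low. By (17), $m\lesssim\langle k'\rangle\langle\omega'\rangle\tilde m$. Lemma 7 gives
$$|f^\circ|_k|\tilde f|_*\lesssim\frac{\langle k\rangle m^{1/2}}{\langle\tilde k\rangle\tilde m^{1/2}}D\tilde D\lesssim\langle k'\rangle^2\langle\omega'\rangle D\tilde D .$$

Apply Cauchy–Schwarz in $(\omega,k)$ and integrate in $(\omega',k')$. This proves (8), and hence Theorem 2. ∎

## 4. The limit equations

### The interior

For fixed $k\ne0$, the eigenspaces of $L$ in the complexification of $H$ are one-dimensional, and the normalized eigenfunctions are uniformly bounded. Hence the averaged friction in (2) is diagonal and bounded. It vanishes for $k=0$, since $r_{-1}=0$. The wind term involves finitely many modes, none with $k=0$.

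By Lemma 5, $\bar w$ solves the two-dimensional Navier–Stokes equation with damping $\bar w/\sqrt2$ and a smooth force. It is therefore globally smooth.

By Lemma 4, $w'=w-\bar w$ solves a linear equation, whose coupling term is

$$\mathfrak M\,e^{\tau L}P\big(\bar w\cdot\nabla_he^{-\tau L}w'+(e^{-\tau L}w')_h\cdot\nabla_h\bar w\big).$$

This operator loses one horizontal derivative and commutes with $\partial_z^2$. Energy estimates using the horizontal viscosity give a unique global solution in every Sobolev space.

The coupling has no component with $k=0$. Such a component would require a mode of $w'$ with $|\lambda|=1$, hence with $k=0$, whereas all modes of $\bar w$ have $k\neq0$. So the horizontal mean of $u^0$ is $\mathcal I(z)e^{-i\tau}$, with $\mathcal I$ independent of $t$.

### The layer

Let $\mathcal B=\partial_t+\bar w\cdot\nabla_h+\frac i2\operatorname{curl}\bar w-\Delta_h$. The cosine transform $a=\int_0^\infty A\cos(\eta Z)\,dZ$ of a solution of (3) satisfies, with $\zeta=\eta^2$,

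$$\Big(\mathcal B+\zeta+\frac i{2\zeta}\Delta_h\Big)a=\sigma_{-1}. \tag{19}$$

This gives uniqueness.

For existence, let $\mathcal X$ be the Fréchet space of smooth functions on $(-\infty,T]\times\mathbb T^2$ that vanish for $t\le t_0$. The operator $i\Delta_h$ is skew and commutes with derivatives. Energy estimates for $\partial_t^j\partial_x^\beta a$ therefore show that the operator in (19) has an inverse on $\mathcal X$, of size $O((1+\zeta)^{-1})$ uniformly in $\zeta>0$. Differentiating (19) gives $\partial_\zeta^ja=O(\zeta^{-1-j})$ for $\zeta\ge1$.

To treat $\zeta\le1$, let $p_0$ be the mean in $x$ and $p_1=1-p_0$. Consider

$$\mathcal L_\zeta=(p_0+\zeta p_1)(\mathcal B+\zeta)+\tfrac i2\Delta_h .$$

The solution of $\mathcal L_\zeta a=F$ is $a_1+a_2$, where $a_1=-2i\Delta_h^{-1}p_1F$ and $a_2$ solves (19) with right side $p_0F-(\mathcal B+\zeta)a_1$. Thus $\mathcal L_\zeta^{-1}$ is bounded on $\mathcal X$ uniformly in $\zeta\in(0,1]$.

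Since $\mathcal L_\zeta$ is polynomial in $\zeta$, all $\zeta$-derivatives of $a=\mathcal L_\zeta^{-1}(p_0+\zeta p_1)\sigma_{-1}$ are bounded. So $a$ is smooth up to $\zeta=0$. By (19), so is $\zeta^{-1}\Delta_ha$.

Let $A$ and $\Psi$ be the inverse cosine transforms of $a$ and $-\zeta^{-1}\Delta_ha$. They are even, continuous and rapidly decreasing in $Z$, with values in $\mathcal X$, and $\partial_Z^2\Psi=\Delta_hA$. Hence

$$\Psi=\Delta_h\partial_Z^{-2}A,\qquad\int_0^\infty\Delta_hA\,dZ=-\partial_Z\Psi(0)=0 .$$

By (19), $\mathcal BA-\partial_Z^2A-\frac i2\Psi$ is $2\sigma_{-1}$ times the Dirac mass at $Z=0$. This gives the equation and the boundary condition in (3). The equation then yields smoothness and rapid decay of all derivatives on $Z\ge0$.

## 5. Proof of Theorem 1

Fix $T>t_0$. We construct a field $U$ that satisfies (4) on $[0,T]$.

Each profile below is a series of pure oscillations in $\tau$, indexed by at most two modes of $w$. The coefficients decay faster than any power of the indices. By Lemma 4, nonzero divisors and decay rates are bounded below by negative powers of the indices. So all series converge with all derivatives, uniformly in $\tau$.

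### The resonant layer

For horizontal profiles, set

$$B(V,V')=V\cdot\nabla_hV'-\Big(\int_0^Z\operatorname{div}_hV\Big)\partial_ZV' .$$

Let $\partial=\partial_1-i\partial_2$, so that $\operatorname{div}_hV=\operatorname{Re}\partial V$. Then $B(V_0,\cdot)=e^{-i\tau}X+e^{i\tau}\bar X$, where

$$X=\tfrac12\Big(A\,\partial-\Big(\int_0^Z\partial A\Big)\partial_Z\Big).$$

The complex vector field $X$ is divergence free and tangent to $Z=0$. It decays rapidly, by the flux condition in (3). Define

$$V_1=i\bar XA-i(XA)e^{-2i\tau},\qquad\text{so that}\qquad(\partial_\tau+i)V_1+B(V_0,V_0)=0 .$$

The commutator $X_0=i[\bar X,X]$ is real, divergence free, tangent to $Z=0$ and rapidly decaying. Its horizontal part is $X_0(x_1+ix_2)=i\bar XA$. Therefore

$$B(i\bar XA,\cdot)=X_0,\qquad\operatorname{div}_h\int_0^\infty i\bar XA\,dZ=0. \tag{20}$$

Let $u_s=u^0_h|_{z=0}$, and put

$$G=(\partial_t-\Delta_h-\partial_Z^2)V_0+\nabla_h\int_Z^\infty\partial_\tau W_0+B(V_0,u_s+V_1)+B(u_s+V_1,V_0).$$

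We compute the coefficient of $e^{-i\tau}$ in $G$.

- The terms containing $V_1$ give $i[X,\bar X]A+X_0A=0$. This absence of cubic self-interaction is known formally for inertial oscillations [FKM].
- The terms containing $u_s$ give $\bar w\cdot\nabla_hA+\frac i2(\operatorname{curl}\bar w)A$, because the frequencies of $u_s$ lie in $[-1,1]$.
- The term containing $W_0$ gives $-\frac i2\Delta_h\partial_Z^{-2}A$.

By (3), the total coefficient vanishes. So we can solve $(\partial_\tau+i)V_2=-G$.

We also have

$$\mathfrak M\int_{z=0}\Big(\int_0^\infty G\,dZ\Big)\cdot\psi^\tau_h=0\qquad(\psi\in H^\infty). \tag{21}$$

For the horizontal mean of $\psi$, this was just proved. The other modes of $\psi$ have $|\lambda|<1$. The frequencies of $G$ are odd integers, or $\pm1$ plus a frequency of $u_s$. By Lemma 4, a contribution can come only from the part $\mathcal I(0)e^{-i\tau}$ of $u_s$. That part contributes $(\mathcal I(0)e^{-i\tau})\cdot\nabla_h\int_0^\infty V_0\,dZ=0$.

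### Ekman layers and fluxes

Write $u^0_h|_{z=1}=\sum b_\mu e^{i\mu\tau}$, and define

$$E_0=\sum_{\mu\ne-1}r_\mu^{-1}\sigma_\mu e^{i\mu\tau-r_\mu Z},\qquad E_1=-\sum_{\mu\ne-1}b_\mu e^{i\mu\tau-r_\mu Z},$$

$$E_2=-\mathcal I(1)e^{-it/\varepsilon}\operatorname{erfc}\frac{1-z}{2\sqrt{\varepsilon t+\varepsilon^2}} .$$

The profiles $E_0$ and $E_1$ solve $(\partial_\tau+i-\partial_Z^2)E=0$. The field $E_2$ solves the linear part of the evolution equation in (1) exactly. The fluxes

$$J_0=\int_0^\infty(V_2+E_0)\,dZ,\qquad J_1=\int_0^\infty E_1\,dZ$$

satisfy

$$(\partial_\tau+i)J_0=\sigma^{\rm nr}-\int_0^\infty G\,dZ,\qquad(\partial_\tau+i)J_1=-\mathcal Ru^0_h|_{z=1}. \tag{22}$$

The $e^{-i\tau}$ component of $V_2$ is still free. If $je^{i\tau}$ is the $e^{i\tau}$ component of $J_0$, we choose it to be $j'e^{-Z-i\tau}$, where $\partial j'=-\overline{\partial j}$. Then neither $\operatorname{div}_hJ_0$ nor $\operatorname{div}_hJ_1$ contains the frequencies $\pm1$.

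For a horizontal field $f$, define $\Gamma f\in H$ by

$$(\Gamma f)_h=f-\nabla_h\Delta_h^{-1}\operatorname{div}_h\int_0^1f\,dz,\qquad(\Gamma f)_3=-\int_0^z\operatorname{div}_h(\Gamma f)_h .$$

For $j=0,1$, put $\ell_j[J]=\big(-\nabla_h\Delta_h^{-1}\operatorname{div}_hJ,\ (z-1+j)\operatorname{div}_hJ\big)$. For a rapidly decreasing profile $F$,

$$\Gamma[F(z/\eta)]=\Big(F,\ \eta\int_Z^\infty\operatorname{div}_hF\Big)(z/\eta)+\eta\,\ell_0\Big[\int_0^\infty F\Big]+O(\eta^\infty). \tag{23}$$

The reflected formula holds at the bottom, with $\ell_1$.

### Interior correctors

Set

$$F^1=(\partial_\tau+e_3\times)\,\ell_0\Big[\int_0^\infty V_1\Big],$$

$$F^2=e^{-\tau L}(\partial_t-\Delta_h)w+u^0\cdot\nabla u^0+(\partial_\tau+e_3\times)(\ell_0[J_0]+\ell_1[J_1]).$$

We claim that $\mathfrak M\langle F^j,\psi^\tau\rangle=0$ for $j=1,2$. By (20), $F^1$ has only the frequencies $\pm2$, so the claim holds for $F^1$.

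For $F^2$, note that $\mathfrak M\langle(\partial_\tau+e_3\times)\phi,\psi^\tau\rangle=0$ for any bounded $C^1$ family $\phi(\tau)\in H$. Apply this to $\phi=\Gamma f$, and let $f$ concentrate at $z=j$ with mass $J_j$. This gives

$$\mathfrak M\langle(\partial_\tau+e_3\times)\ell_j[J_j],\psi^\tau\rangle=-\mathfrak M\int_{z=j}(\partial_\tau+i)J_j\cdot\psi_h^\tau .$$

The claim now follows from (2), (21) and (22).

We can therefore solve $(\partial_\tau+L)u^j=-PF^j$ term by term, inverting $i\mu+L$ on the orthogonal complement of its kernel. Let us check that $u^1$ and $u^2$ are smooth.

The terms that do not involve $\ell_0,\ell_1$ are smooth on the extended torus, and Lemma 4 applies to them directly.

Every other term is affine in $z$ and has a single wave number $k\neq0$. Its frequency $\mu\ne\pm1$ is a sum of two numbers $\lambda$, or is $\pm3$, or lies in $\pm M$ with $k$ bounded. In each case $||\mu|-1|$ and the nonzero divisors $|\mu+\lambda|$ have polynomial lower bounds, uniformly in $n$. Indeed, for $|n|\ge|k|\,||\mu|-1|^{-1/2}$ we have $|\mu+\lambda|\ge||\mu|-1|/2$. The smaller $n$ are covered by Lemma 4 or by finiteness. This bounds the solution $u$ in $L^2$.

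Now write $Lu=e_3\times u+\nabla p$, where $\Delta p=\operatorname{curl}u_h$ with Neumann conditions. The matrix $i\mu+e_3\times$ is invertible on horizontal vectors, and $\partial_zu_3=-\operatorname{div}_hu_h$. These relations bound all $z$-derivatives of $u$ by induction, with polynomial losses. Hence $u^1$ and $u^2$ are bounded with all their derivatives.

### The residual

With $\tau=t/\varepsilon$, put

$$\tilde U=u^0+\delta u^1+\varepsilon u^2+\Gamma\Big[(\delta^{-1}V_0+V_1+\delta V_2)\big(\tfrac z\delta\big)+E_0\big(\tfrac z\varepsilon\big)+E_1\big(\tfrac{1-z}\varepsilon\big)+E_2\Big].$$

Let $U=\tilde U-\tilde U^c\in\mathcal V$, with the corrector (10). The bottom trace of $\tilde U$ is $O(\delta)$, together with its $\nabla_h$ and $\varepsilon\partial_t$ derivatives. The error in the surface stress is also $O(\delta)$.

By (3) and (23), $\Gamma[\delta^{-1}V_0(z/\delta)]=U^A+O(\delta^\infty)$. The first bound in (4) now follows from the formula for $\tilde U$.

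Call a force **negligible** if, up to a gradient, it is $O(\delta)$ in $L^1_zL^2_x$. Such forces satisfy the second bound in (4). They include forces of size $\delta$ in the interior, of size $1$ in a $\delta$-layer, and of size $\delta^{-1}$ in an $\varepsilon$-layer.

Up to a gradient, a localized vertical force $F(z/\delta)e_3$ equals the horizontal force $\delta\nabla_h\int_Z^\infty F$. So a vertical force in the $\delta$-layer is also negligible if it and its horizontal derivatives are $O(\delta^{-1})$.

*Linear terms.* By (23), the linear terms of the equation are, modulo negligible forces,

$$\delta^{-2}(\partial_\tau+i)V_1+\delta^{-1}\Big[(\partial_\tau+i)V_2+(\partial_t-\Delta_h-\partial_Z^2)V_0+\nabla_h\int_Z^\infty\partial_\tau W_0\Big]-u^0\cdot\nabla u^0 .$$

Here we used the equations for $u^1,u^2,E_0,E_1,E_2$, and converted the vertical force $\delta^{-2}\partial_\tau W_0$ into a horizontal one. The corrector $\tilde U^c$ contributes $O(\delta^{-1})$ in an $\varepsilon$-layer.

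*Nonlinear terms.* Let $U'=U-U^A$. Since $|U'_3|\lesssim d+O(\delta^\infty)$, we have $U'\cdot\nabla U'=u^0\cdot\nabla u^0+O(\rho)$. For $z\le1/2$, with $Z=z/\delta$,

$$U'_h=u_s+V_1(Z)+E_0(z/\varepsilon)+O(\delta\langle Z\rangle),\qquad U'_3=-\delta\int_0^Z\operatorname{div}_h(u_s+V_1)+O(\delta^2\langle Z\rangle^2).$$

These expansions can be differentiated in $x$, and the first remainder has a bounded $z$-derivative.

The interaction of $U^A$ with $E_0$ is $O(\delta^{-1})$ in an $\varepsilon$-layer, because $|W_0|\lesssim z/\delta$. All vertical nonlinear terms containing $U^A$ are $O(\delta^{-1})$ in the $\delta$-layer. So, modulo negligible forces,

$$U\cdot\nabla U=\delta^{-2}B(V_0,V_0)+\delta^{-1}\big[B(V_0,u_s+V_1)+B(u_s+V_1,V_0)\big]+u^0\cdot\nabla u^0 .$$

This cancels the linear terms, by the definitions of $V_1$ and $V_2$. Hence (4) holds.

### Conclusion

We have $\|U^\flat\|\lesssim\delta^{1/2}$ and $\|\Pi U^\flat\|\lesssim\delta$. So the initial hypotheses of Theorem 2 hold. Extend $w|_{[0,T]}$ to an element of $C_c^\infty(\mathbb R;H^\infty)$. Let $\chi_0\in C_c^\infty(\mathbb R)$ equal 1 on $[-1,1]$.

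For (a), apply Theorem 2 on $[0,T_*]$ with the profile $\chi_0\big(\frac{t-t_0}{T_*-t_0}\big)A$. Since $A$ is smooth and vanishes for $t\le t_0$, the norm $[\,\cdot\,]$ of this profile tends to zero as $T_*\downarrow t_0$.

For (b), note that $w$ does not depend on $\theta$ and that all correctors are polynomial in $\theta$. Thus $K$ is uniform for $\theta\in[0,1]$. Apply Theorem 2 with the profile $\theta\chi_0(t/T)A$ and $\theta$ small.

Finally, $\|W_0(z/\delta)\|+\|U^\flat\|\lesssim\delta^{1/2}=\varepsilon^{1/4}$, which gives the stated estimate. ∎

## 6. Proof of Theorem 3

For $k>0$, let

$$\mathcal H=\{\phi\in L^2(\mathbb R_+;\mathbb C^3):ik\phi_1+\phi_3'=0,\ \phi_3(0)=0\},$$

with orthogonal projection $P_k$. For a horizontal shear flow $V(Z)$ with first component $S$, put

$$\mathcal L_V\phi=-P_k(ikS\phi+\phi_3V').$$

Then $\|\mathcal L_V\|\lesssim\|V\|_{H^1}$.

### Step 1. A profile that is unstable at every phase

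Let $a_*$ equal $1$ on $[0,Z_0-1]$, $i$ at $Z_0$, and $0$ on $[Z_0+1,\infty)$. Take it linear on the two intervals in between. Write $\mathcal L(\tau)=\mathcal L_{a_*e^{-i\tau}}$.

This operator is a compact perturbation of a skew operator. Its spectrum off the imaginary axis therefore consists of eigenvalues $-ikc$. Here $c\notin\mathbb R$ is a value for which Rayleigh's equation

$$(S-c)(\phi_3''-k^2\phi_3)=S''\phi_3$$

has a nonzero solution in $H^1_0$.

At the three corners, $S$ takes the values $(S_1,S_2,S_3)=(\cos\tau,\sin\tau,0)$. Let $\mathsf G$ be the Dirichlet Green matrix of $k^2-\partial_Z^2$ at these points. Then $c$ is a nonreal eigenvalue of the real $3\times3$ matrix

$$\operatorname{diag}(S_j)+\operatorname{diag}(\text{jumps of }S')\,\mathsf G,$$

and conversely each such eigenvalue gives a solution.

As $Z_0\to\infty$, $\mathsf G$ tends to $(e^{-k|j-l|}/2k)_{j,l}$. Put $d_j=S_j-c$, $\eta=k\coth k-1$ and $\vartheta=k/\sinh k$. After multiplication by $\mathsf G^{-1}$, the limiting characteristic equation is

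$$\det\begin{pmatrix}d_2+(k+\eta)d_1&-\vartheta d_1&0\\-\vartheta d_2&d_1+d_3+2\eta d_2&-\vartheta d_2\\0&-\vartheta d_3&d_2+(k+\eta)d_3\end{pmatrix}=0 .$$

Dividing by $k+\eta$ and expanding in $k$ gives

$$d_2(d_1^2+d_3^2)+k\Big[\tfrac23d_2^3+(d_1+d_3)\big(d_1d_3+\tfrac13d_2^2\big)\Big]+O(k^2)=0 .$$

We claim that for small $k$ this cubic has nonreal roots for every $\tau$. This is a long-wave instability of the type found in [DH].

Suppose instead that all roots are real along a sequence $k\to0$, $\tau\to\tau_*$. The limiting roots are $\sin\tau_*$ and $(1\pm i)\cos\tau_*/2$, so $\cos\tau_*=0$. At a real root tending to $0$, division by $d_2\to\pm1$ gives $d_1^2+d_3^2+k(\frac23+o(1))=0$. This is impossible.

Fix such a $k$, and then a large $Z_0$. By compactness in $\tau$, there is $\gamma>0$ with the following property. Each $\mathcal L(\tau)$ has one spectral value in $\operatorname{Re}\ge2\gamma$, and the rest of its spectrum lies in $\operatorname{Re}\le0$.

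### Step 2. Growth over many periods

We use a standard Lyapunov form [DK]. Let $P_\pm(\tau)$ be the two spectral projections, and let $\mathcal L'=\mathcal L(\tau)-\gamma$. The Hermitian form

$$\mathcal Q_\tau(\phi)=\int_0^\infty\big(\|e^{-t\mathcal L'}P_+\phi\|^2-\|e^{t\mathcal L'}P_-\phi\|^2\big)\,dt$$

is bounded, smooth and periodic in $\tau$. Its derivative in the direction $\mathcal L'\phi$ is $\|P_+\phi\|^2+\|P_-\phi\|^2\ge\frac12\|\phi\|^2$.

Suppose $\|a-\Lambda a_*\|_{H^1}\le1$, and let

$$\partial_\tau\phi=\mathcal L_{ae^{-i\tau}}\phi-P_k(e_3\times\phi)-k^2\phi . \tag{24}$$

The right side is $\Lambda\mathcal L(\tau)\phi+O(\|\phi\|)$. Hence

$$\tfrac d{d\tau}\mathcal Q_\tau(\phi)\ge2\gamma\Lambda\,\mathcal Q_\tau(\phi)+(\Lambda/2-C)\|\phi\|^2 .$$

Fix $\Lambda\ge2C$. Then every solution of (24) with $\mathcal Q_0(\phi(0))>0$ grows exponentially.

### Step 3. The wind can produce such a profile

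For a uniform resonant wind, $U=\delta^{-1}e^{-it/\varepsilon}A(t,z/\delta)+O(\delta^\infty)$ in $C^1$, where

$$A(t_1,Z)=\int_0^{t_1}\sigma_{-1}(t_1-t)\,(\pi t)^{-1/2}e^{-Z^2/4t}\,dt .$$

These profiles are dense in $H^1(\mathbb R_+)$. Indeed, a functional that annihilates them annihilates $e^{-Z^2/4t}$ for $0<t<t_1$. Differentiating in $t$, it annihilates all even Hermite functions of a fixed width, so it is zero.

Choose $\sigma_{-1}$ so that $a=A(t_1,\cdot)$ satisfies $\|a-\Lambda a_*\|_{H^1}\le1$.

### Step 4. The nonlinear equation

Take a growing solution of (24) with $\|\phi(0)\|=1/10$. Choose $\tau_N$ with $\|\phi(\tau_N)\|\ge N+1$.

Approximate $\phi$ within $\eta'$ in $C^1([0,\tau_N];\mathcal H)$ by a smooth $\tilde\phi$ that is compactly supported in $Z>0$ and has $\int\tilde\phi_2\,dZ=0$. This is possible because such fields are dense in $\mathcal H$. Choose $k_\varepsilon\in\delta\mathbb Z$ with $k_\varepsilon\to k$, and set

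$$\Phi=\operatorname{Re}\Big[e^{ik_\varepsilon x_1/\delta}\big(\tfrac k{k_\varepsilon}\tilde\phi_1,\tilde\phi_2,\tilde\phi_3\big)\Big(\frac{t-t_\varepsilon}\varepsilon,\frac z\delta\Big)\Big].$$

Then $\Phi\in\mathcal V$, $\Pi\Phi=0$, and $\|\Phi\|=\sqrt2\,\pi\,\delta^{1/2}(\|\tilde\phi\|+o(1))$.

Equation (24) cancels the terms of order $\varepsilon^{-1}$ in the residual of $U+\Phi$, up to the approximation error. The terms $\Phi\cdot\nabla\Phi$ and $\varepsilon\partial_z^2\Phi$ have amplitude $O(\delta^{-1})$ and lie in the $\delta$-layer. So, modulo gradients, the residual is $O\big((\eta'+o(1))\varepsilon^{-1}\delta^{1/2}\big)$ in $L^2$.

For small $\varepsilon$ we have $\|\nabla(U+\Phi)\|_\infty\le C/\varepsilon$, with $C$ independent of $\eta'$. Take $v_0=\Phi(t_\varepsilon)$. Then (6) gives

$$\|u-U-\Phi\|\le Ce^{C\tau_N}(\eta'+o(1))\,\delta^{1/2}\qquad\text{on }[t_\varepsilon,t_\varepsilon+\varepsilon\tau_N].$$

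Taking $\eta'$ small, and then $\varepsilon$ small, proves the theorem. ∎
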